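# Kreĭn formulas and explicit boundary spaces below $C^{3/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels, Grubb and Wood classified the closed realizations of a nonselfadjoint second-order elliptic operator, and proved Kreĭn resolvent formulas, for $B^{3/2}_{p,2}$ boundaries and $H^1_q$ coefficients. We prove the classification and the formulas on every Lipschitz domain, for complex VMO coefficients. Our main result identifies the boundary space explicitly in large classes where $H^2$-regularity fails. These include all $C^1$ domains and, for real or Hermitian principal coefficients, all planar Lipschitz domains and all Lipschitz polyhedra. The space is $H^{1/2}$ twisted by the conormal derivative of a single solution.

## 1. Previous results and what is new

Let $A$ be a second-order strongly elliptic operator on $\Omega\subset\mathbb R^n$, $n\ge2$, and let $\Sigma=\partial\Omega$. Write $A_\gamma$ for the Dirichlet realization and $\chi$ for the conormal derivative. The extension theory of Kreĭn, Vishik, Birman and Grubb [Gr] is governed by the space
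$$\mathcal G=\chi D(A_\gamma).$$
The best results I know are the following. The literature is cited from memory.

* **Abels–Grubb–Wood** [AGW, Theorems 5.4, 6.1, 6.3–6.5] treat complex $H^1_q$ coefficients, $q>n$, and $B^{3/2}_{p,2}$ boundaries, $p>2(n-1)$. In the Hölder scale this requires $C^{3/2+\varepsilon}$. They obtain $\mathcal G=H^{1/2}(\Sigma)$, all closed realizations, and Kreĭn formulas.
* **Gesztesy–Mitrea** [GM] treat the Laplacian on quasi-convex domains, which include convex domains and domains of Maz'ya–Shaposhnikova multiplier type. There $\mathcal G=\{g:g\nu\in H^{1/2}\}$, where $\nu$ is the normal.
* **Behrndt–Micheler** [BM] and **Behrndt–Gesztesy–Mitrea** [BGM] treat Laplace and Schrödinger operators on all bounded Lipschitz domains; [BGM] also allows sufficiently regular Riemannian metrics. There $\mathcal G$ is an abstractly normed range.
* Recent work of Behrndt, and of Arnal–Behrndt–Holzmann–Siegl, constructs nonselfadjoint boundary triples on Lipschitz domains, on subspaces of $H^1$ or $H^{3/2}$.

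The Sobolev-type descriptions of $\mathcal G$ known to me rest on $D(A_\gamma)\subset H^2$ or on corner asymptotics. This paper gives the classification and the Kreĭn formulas in all the following cases, with rough complex lower-order terms.

| Boundary | Principal coefficients | Boundary space |
|---|---|---|
| $C^{1,\tau}$, any $\tau>0$ | complex, $C^\tau$ | $kH^{1/2}(\Sigma)$ |
| $C^1$, or Lipschitz and nearly flat | complex, VMO | $H^{1/2}_k$, see (2.4) |
| any planar Lipschitz; convex or Lipschitz polyhedral in $\mathbb R^n$ | real or Hermitian, VMO | $H^{1/2}_k$ |
| any Lipschitz | complex, VMO | $\mathcal G$ with its quotient norm |

The first row already strictly contains the hypotheses of [AGW]. The factor $k$ cannot be omitted, even for the Laplacian on a $C^{3/2}$ domain (Example 1).

I do not extend the pseudodifferential expansions or the $H^2$-regularity results of [AGW]; $H^2$-regularity is false in this generality. I leave open whether $\mathcal G=H^{1/2}_k$ for the Laplacian on every Lipschitz domain when $n\ge3$.

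The functional analysis below is Grubb's, and the use of a range space follows [BM]. The idea that a quotient of solutions is smoother than either solution comes from higher-order boundary Harnack inequalities [DS]. The iteration by compactness is in the style of Campanato and Avellaneda–Lin.

## 2. Statements

### Setting

Fix $M,\Lambda\ge1$. A *graph domain* is a rotation of $\{x_n>\varphi(x')\}$, where $\varphi(0)=0$ and $\operatorname{Lip}\varphi\le M$. We assume that $\Sigma\neq\emptyset$ and that, for every $\xi\in\Sigma$, the open set $\Omega-\xi$ agrees with a graph domain in the ball $B_{R_0}$. The boundary need not be compact.

Put $\delta=\operatorname{dist}(\cdot,\Sigma)$ and $\hat\delta=\min(\delta,1)$. Functions on $\Omega$ are extended by zero, and $\|\cdot\|_E$ is the $L^2(E)$ norm. Pairings are antilinear in the second entry, and a star on a space denotes its antidual.

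Let $\mathcal E$ be the set of complex matrices $\mathsf a$ with $|\mathsf a|\le\Lambda$ and $\operatorname{Re}\mathsf ay\cdot y\ge\Lambda^{-1}|y|^2$ for $y\in\mathbb R^n$. Consider
$$Au=-\operatorname{div}(a\nabla u+b_1u)+b_2\cdot\nabla u+b_0u,$$
where $a:\Omega\to\mathcal E$ is measurable, $b_1,b_2\in L^\infty$, and $b_0\in L^q+L^\infty$ for some $q>n$. Let $\mathfrak a$ be the corresponding sesquilinear form. Put
$$\mathcal L=-\operatorname{div}a\nabla,\qquad \ell(u,v)=\int_\Omega a\nabla u\cdot\nabla\bar v.$$
We assume Gårding's inequality
$$\operatorname{Re}\ell(u,u)\ge\Lambda^{-1}\|\nabla u\|^2-R_0^{-2}\|u\|^2,\qquad u\in H^1_0(\Omega).\tag{2.1}$$
After adjusting $\Lambda$ and $R_0$, this is automatic if $a$ is real, uniformly accretive, or uniformly continuous. As in [AGW], we add a constant to $A$ to make $\mathfrak a$ coercive on $H^1_0$. Primes on operators and spaces refer to the adjoint form, which satisfies the same assumptions.

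Define
$$D(A_{\max})=\{u\in L^2\cap H^1_{\rm loc}(\Omega):Au\in L^2\},\qquad A_{\min}=(A'_{\max})^*,$$
and $D(A_\gamma)=D(A_{\max})\cap H_0^1$. Let $\gamma:H^1(\Omega)\to H^{1/2}(\Sigma)$ be the trace. For $u\in D(A_{\max})\cap H^1$, define $\chi u\in H^{-1/2}(\Sigma)$ by
$$\langle\chi u,\gamma v\rangle=(Au,v)-\mathfrak a(u,v),\qquad v\in H^1(\Omega).$$
Give $\mathcal G=\chi D(A_\gamma)$ the Hilbert norm $\min\{\|Au\|:u\in D(A_\gamma),\ \chi u=g\}$. Set $\mathcal X=(\mathcal G')^*$ and $\mathcal X'=\mathcal G^*$.

**Condition $(V_\varepsilon)$.** For every $\xi\in\Sigma$ and $r\le R_0$ there is $\mathsf a\in\mathcal E$ with
$$\int_{\Omega\cap B(\xi,r)}|a-\mathsf a|\le\varepsilon r^n.$$

For VMO coefficients this holds for every $\varepsilon>0$, after decreasing $R_0$.

**Theorem A.** There is $\varepsilon=\varepsilon(n,M,\Lambda)>0$ such that $(V_\varepsilon)$ implies the following.

1. $D(A_{\max})\cap H^1$ is dense in $D(A_{\max})$. The trace extends to a bounded map $\gamma:D(A_{\max})\to\mathcal X$. For $\lambda\in\varrho(A_\gamma)$ it maps $\ker(A_{\max}-\lambda)$ isomorphically onto $\mathcal X$. Denote the inverse by $K^\lambda$.

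2. Let $\Gamma=\chi A_\gamma^{-1}A$. Then $(\gamma,\Gamma)$ maps $D(A_{\max})$ onto $\mathcal X\times\mathcal G$, with kernel $D(A_{\min})$. On the maximal domains,
$$(Au,v)-(u,A'v)=\langle\Gamma u,\gamma v\rangle-\langle\gamma u,\Gamma'v\rangle.\tag{2.2}$$

3. The closed operators $A_{\min}\subset\widetilde A\subset A_{\max}$ correspond bijectively to the triples $(X,Y,T)$, where $X\subset\mathcal X$ and $Y\subset\mathcal X'$ are closed subspaces and $T:X\to Y^*$ is closed and densely defined. With $i_Y$ the inclusion of $Y$,
$$D(\widetilde A)=\{u\in D(A_{\max}):\gamma u\in D(T),\ i_Y^*\Gamma u=T\gamma u\}.$$
The adjoint $\widetilde A^*$ corresponds to $(Y,X,T^*)$.

4. Let $\lambda\in\varrho(A_\gamma)$, and let $P^\lambda=\chi K^\lambda$ on $H^{1/2}(\Sigma)$. Then $P^0-P^\lambda$ extends boundedly to $\mathcal X\to\mathcal G$. Put $T^\lambda=T+i_Y^*(P^0-P^\lambda)$. Then $\ker(\widetilde A-\lambda)=K^\lambda\ker T^\lambda$, and $\lambda\in\varrho(\widetilde A)$ exactly when $T^\lambda$ is bijective. In that case
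$$(\widetilde A-\lambda)^{-1}=(A_\gamma-\lambda)^{-1}+K^\lambda(T^\lambda)^{-1}i_Y^*(K'^{\bar\lambda})^*.\tag{2.3}$$

### The boundary space

A *model* is a pair $(D,\mathsf a)$, with $D$ a graph domain and $\mathsf a\in\mathcal E$, of one of three types:

* **(I)** $D$ is a half-space.
* **(II)** $n=2$ and $\mathsf a+\mathsf a^{\mathsf T}$ is real.
* **(III)** $\mathsf a+\mathsf a^{\mathsf T}$ is real, and $\varphi=\varphi_1-\varphi_2$ with $\varphi_1,\varphi_2$ convex and $M$-Lipschitz.

**Condition $(M_\varepsilon)$.** For every $\xi\in\Sigma$ and $r\le R_0$ there is a model with
$$|(\Omega\,\triangle\,(\xi+D))\cap B(\xi,r)|+\int_{\Omega\cap B(\xi,r)}|a-\mathsf a|\le\varepsilon r^n.$$

The model and its type may vary with $\xi$ and $r$. This condition covers the first three rows of the table, since piecewise linear functions are differences of convex ones. For real or Hermitian VMO coefficients, it covers every compact boundary that is locally the graph of a $C^1$ function plus a difference of convex functions.

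A *ground state at scale $R$* is a function $h$, locally $H^1$ up to $\Sigma$ and with zero trace, of either of the following kinds.

* **(G1)** The uniformly locally $H^1$ solution of $\mathcal Lh+Vh=V$, where $V=R^{-2}\min\{1,(\delta/R-1)_+\}$. It exists by Lemma 5.
* **(G2)** If $a$ is real symmetric, any positive solution of $\mathcal Lh=0$ in $\Omega\cap\{\delta<R\}$, such as a Green function.

In both cases $\mathcal Lh=0$ where $\delta<R$. Define its conormal derivative $k$ by $\langle k,\gamma v\rangle=-\ell(h,v)$, for $v$ with compact support in $\overline\Omega\cap\{\delta<R\}$. A priori $k$ is only a distribution.

A *bump at $(\xi,r)$* is a function $0\le\phi\in C_c^\infty(B(\xi,3r))$ with $\phi(\xi)\ge C_n^{-1}$ and $|\nabla^l\phi|\le C_nr^{-l}$ for $l\le2$. Here $C_n$ is a fixed large constant.

Let $r_j=2^{-j}\rho R$ for $j\ge0$. Choose maximal $r_j$-separated sets $\{\xi_Q\}_{Q\in\mathcal N_j}\subset\Sigma$, and write $r_Q=r_j$. Choose bumps $\phi_Q$ at $(\xi_Q,r_Q)$ with $\sum_{Q\in\mathcal N_j}\phi_Q=1$ on $\{\delta\le r_j\}$. Write $Q\sim Q'$ if the generations differ by at most one and $B(\xi_Q,3r_Q)$ meets $B(\xi_{Q'},3r_{Q'})$. Each $Q$ has boundedly many such neighbours.

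Put $g_Q=\langle g,\phi_Q\rangle$. Let $H^{1/2}_k$ consist of the $g\in H^{-1/2}(\Sigma)$ for which
$$\|g\|_k^2=\|g\|_{H^{-1/2}}^2+\sum_{Q\sim Q'}\frac{|k_Q|^2}{r_Q^{n}}\left|\frac{g_Q}{k_Q}-\frac{g_{Q'}}{k_{Q'}}\right|^2<\infty.\tag{2.4}$$

**Theorem B (main theorem).** There are $\varepsilon,\rho>0$, depending only on $n,M,\Lambda$, with the following property. If $(M_\varepsilon)$ holds and $h$ is a ground state at a scale $R\le\varepsilon R_0$, then every $k_Q$ is nonzero, and
$$\mathcal G=H^{1/2}_k$$
with equivalent norms. Likewise $\mathcal G'=H^{1/2}_{k'}$.

For a positive measure $\mu$ on $\Sigma$, let $H^{1/2}(\mu)$ have the squared norm
$$\int|w|^2d\mu+\iint_{|x-y|<1}\frac{|w(x)-w(y)|^2}{|x-y|^n}\,d\mu(x)\,d\mu(y).$$
Surface measure gives $H^{1/2}(\Sigma)$.

**Theorem C.**

1. Let $\Sigma$ be uniformly $C^{1,\tau}$ and $a\in C^\tau(\overline\Omega)$, with $0<\tau<1$. Take $h$ from (G1) with $R$ small. Then $k^{\pm1}\in C^\tau(\Sigma)$ and $\mathcal G=kH^{1/2}(\Sigma)$. Thus Theorem A holds in the classical spaces $H^{-1/2}\times H^{1/2}$, with boundary maps $(\overline{k'}\gamma,\,k^{-1}\Gamma)$. Moreover, $\mathcal G=H^{1/2}(\Sigma)$ if and only if $k$ is a multiplier of $H^{1/2}(\Sigma)$.

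2. Let $\Omega$ be a bounded connected $C^1$ domain, let $a$ be real symmetric and VMO, and let $\omega$ be the $\mathcal L$-harmonic measure with any fixed pole. Then $\mathcal G=\{w\omega:w\in H^{1/2}(\omega)\}$.

## 3. Preliminaries

After a dilation we assume throughout that
$$R_0\ge1/\varepsilon,\qquad R=1.$$
The inequality $R_0\ge1/\varepsilon$, (2.1), $(V_\varepsilon)$ and $(M_\varepsilon)$ all persist under further magnification. Constants in local estimates for $\mathcal L$ depend only on $n,M,\Lambda$. Constants in global norm estimates may depend on all the data.

### Energy estimates

For a real Lipschitz cutoff $\zeta$, the product rule gives
$$|\ell(\zeta u,\zeta u)-\ell(u,\zeta^2u)|\le C\|u\nabla\zeta\|\big(\|\nabla(\zeta u)\|+\|u\nabla\zeta\|\big).\tag{3.1}$$
The same computation for $\mathfrak a$, with compactly supported cutoffs increasing to $\hat\delta$, gives
$$\|\hat\delta\nabla u\|\le C(\|u\|+\|Au\|),\qquad u\in D(A_{\max}).\tag{3.2}$$
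In particular $A_{\max}$ is closed. Under the hypotheses of [AGW] it is their maximal operator, by their density result, Proposition 5.1.

Hardy's inequality gives $\|u/\hat\delta\|\le C\|u\|_{H^1}$ on $H^1_0(\Omega)$. On a graph domain it gives $\|u/\delta\|\le C\|\nabla u\|$.

Suppose $\xi\in\Sigma$, $4r\le R_0$, and $u\in H^1_{\rm loc}(B(\xi,2r))$ vanishes off $\Omega$. Suppose also that $|\ell(u,v)|\le N\|\nabla v\|$ for all $v\in H_0^1(\Omega)$ supported in that ball. Then (2.1), (3.1) and Hardy's inequality give
$$\|\nabla u\|_{B(\xi,r)}+\|u/\delta\|_{B(\xi,r)}\le C\big(r^{-1}\|u\|_{B(\xi,2r)}+N\big).\tag{3.3}$$
The same holds for any other fixed ratio of radii.

Put $Z=\ker A_{\max}$ and $Z'=\ker A'_{\max}$. By Lax–Milgram, $\gamma$ maps $Z'\cap H^1$ bijectively onto $H^{1/2}(\Sigma)$. The definition of $\chi$ gives
$$\langle\chi u,\gamma z\rangle=(Au,z),\qquad u\in D(A_\gamma),\ z\in Z'\cap H^1.\tag{3.4}$$

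**Lemma 1.** An element $g\in H^{-1/2}(\Sigma)$ belongs to $\mathcal G$ if and only if there are $u\in H^1_0$ and $f,F\in L^2$ such that
$$\langle g,\gamma v\rangle+\ell(u,v)=(f,v)+(F,\hat\delta\nabla v)\qquad\text{for all }v\in H^1(\Omega).\tag{3.5}$$
In that case $\|g\|_{\mathcal G}\le C(\|u\|_{H^1}+\|f\|+\|F\|)$. In particular, $\mathcal G$ and its topology do not depend on $b_0,b_1,b_2$.

*Proof.* If $g=\chi u$ with $u\in D(A_\gamma)$, take $f=Au-b_2\cdot\nabla u-b_0u$ and $F=-b_1u/\hat\delta$.

Conversely, insert $v=z\in Z'\cap H^1$ in (3.5). Since $\mathfrak a(u,z)=0$, Hardy's inequality gives
$$|\ell(u,z)|\le C\|u\|_{H^1}(\|z\|+\|\hat\delta\nabla z\|).$$
By (3.2), $|\langle g,\gamma z\rangle|\le C(\|u\|_{H^1}+\|f\|+\|F\|)\|z\|$. Represent this functional as $(f_1,z)$ with $f_1\in L^2$ of the same norm. Then $g=\chi A_\gamma^{-1}f_1$ by (3.4). ∎

### Compactness

Let $D$ be a graph domain and $\mathsf a\in\mathcal E$. A *null solution* in a ball $B$ is a function $v\in H^1_{\rm loc}(B)$ that vanishes off $D$ and satisfies $\operatorname{div}\mathsf a\nabla v=0$ in $D\cap B$.

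We write $(\Omega_i,a_i)\to(D,\mathsf a)$ if $1_{\Omega_i}\to1_D$ and $1_{\Omega_i}a_i\to1_D\mathsf a$ in $L^1_{\rm loc}$.

**Lemma 2.** Let $(\Omega_i,a_i)$ satisfy our assumptions with fixed $n,M,\Lambda$, with $0\in\Sigma_i$, and with $(V_{\varepsilon_i})$ for some $\varepsilon_i\to0$.

(a) A subsequence converges to a pair $(D,\mathsf a)$, with locally uniform convergence of the boundaries. Under $(M_{\varepsilon_i})$ the limit is a model.

(b) Let $B$ be a ball centred at $0$. Suppose $u_i\in H^1_{\rm loc}(B)$ vanish off $\Omega_i$ and are bounded in $L^2(B)$. Suppose $|\ell_i(u_i,v)|\le o(1)\|\nabla v\|$ for $v\in H^1_0(\Omega_i)$ supported in $B$. Then a subsequence converges to a null solution, strongly in $L^2_{\rm loc}(B)$ and weakly in $H^1_{\rm loc}(B)$.

*Proof.* Graph domains and models form compact families, by Arzelà–Ascoli. Apply the hypothesis at radius $\varepsilon_i^{-1/(2n)}\to\infty$, where the error is at most $\varepsilon_i^{1/2}$. This proves (a).

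For (b), use (3.3) and Rellich's theorem. The coefficients are bounded and converge in $L^2_{\rm loc}$, so the equation passes to the limit. ∎

## 4. Proof of Theorem A

**Lemma 3.** Under $(V_\varepsilon)$ with $\varepsilon$ small, $Z'\cap H^1$ is dense in $Z'$, and $Z\cap H^1$ is dense in $Z$.

*Proof.* By (3.4) and symmetry, it suffices to show that $Au\perp Z'$ whenever $u\in D(A_\gamma)$ and $\chi u=0$. Such a $u$ satisfies (3.5) with $g=0$. Put $G=|f|+|F|$.

Given $\eta>0$, we claim that for small $\varepsilon$, all $\xi\in\Sigma$ and all $r\le1/4$,
$$\|u\|_{B(\xi,2r)}\le\eta\|u\|_{B(\xi,4r)}+C_\eta r^2\|G\|_{B(\xi,4r)}.\tag{4.1}$$
Otherwise, rescaling produces a sequence with $\varepsilon_i\to0$, $\|u_i\|_{B_2}=1$, $\|u_i\|_{B_4}\le1/\eta$ and $\|G_i\|_{B_4}\to0$. Apply Lemma 2. The test functions in (3.5) need not vanish on the boundary, so the limit solves a constant-coefficient elliptic equation in all of $B_4$. It is therefore analytic. It vanishes off $D$, so it is zero. This contradicts $\|u_i\|_{B_2}=1$.

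Square (4.1) and sum over a maximal $r$-separated subset of $\Sigma$. For a suitable $\eta=\eta(n)$, the quantity $m(r)=r^{-4}\|u\|^2_{\{\delta<r\}}$ satisfies
$$m(r)\le\tfrac12m(4r)+C\|G\|^2.$$
Hence $m$ is bounded. Together with (3.3) this gives
$$\|u\|_{\{\delta<r\}}=O(r^2),\qquad\|\nabla u\|_{\{\delta<r\}}=O(r).$$

Let $z\in Z'$. Take $\zeta_r=0$ on $\{\delta\le r/2\}$ and $\zeta_r=1$ on $\{\delta\ge r\}$, with $|\nabla\zeta_r|\le2/r$. By (3.2), $\zeta_rz\in H^1_0$ and $\mathfrak a(\zeta_ru,z)=0$. Therefore
$$|(Au,\zeta_rz)|=|\mathfrak a(u,\zeta_rz)-\mathfrak a(\zeta_ru,z)|\le\frac Cr\int_{r/2<\delta<r}\big(|\nabla u||z|+|u||\nabla z|+|u||z|\big).$$
The right side is at most $C_u(\|z\|_{\{\delta<r\}}+\|\delta\nabla z\|_{\{\delta<r\}})$, which tends to zero. Thus $(Au,z)=0$. ∎

The rest follows [Gr] and [AGW].

**Parts 1 and 2.** For $v\in D(A'_\gamma)$, Lemma 3 and the primed form of (3.4) show that $\chi'v=0$ exactly when $A'v\perp Z$. So $\chi'v\mapsto\operatorname{pr}_ZA'v$ is unitary from $\mathcal G'$ onto $Z$. Consequently
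$$\langle\gamma z,\chi'v\rangle=(z,A'v)$$
defines a unitary map $\gamma:Z\to\mathcal X$. It agrees with the usual trace on $Z\cap H^1$. In particular $H^{1/2}(\Sigma)$ embeds densely in $\mathcal X$.

For $\lambda\in\varrho(A_\gamma)$ we have the topological direct sum
$$D(A_{\max})=D(A_\gamma)\dotplus\ker(A_{\max}-\lambda).$$
Use the case $\lambda=0$ to extend $\gamma$ by zero on $D(A_\gamma)$. Part 1 follows, as does the surjectivity of $(\gamma,\Gamma)$.

Write $u=u_0+z$ and $v=v_0+z'$ in the decompositions for $\lambda=0$. Then
$$(Au,v)-(u,A'v)=(Au_0,z')-(z,A'v_0),$$
which is (2.2). Since $A_{\min}\subset A_\gamma$, (2.2) and surjectivity identify $\ker(\gamma,\Gamma)$ with $D(A_{\min})$.

**Part 3.** By part 2, closed realizations correspond to closed subspaces $\Theta\subset\mathcal X\times\mathcal G$. Let $X$ be the closure of the first projection of $\Theta$. Let $Y$ be the annihilator of $\Theta_0=\{g:(0,g)\in\Theta\}$. Then $Y^*=\mathcal G/\Theta_0$, and $\Theta/(\{0\}\times\Theta_0)$ is the graph of a closed, densely defined $T:X\to Y^*$. This construction is reversible.

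By (2.2), $v\in D(A'_{\max})$ lies in $D(\widetilde A^*)$ exactly when $\gamma v\in Y$ and $\langle T\psi,\gamma v\rangle=\langle\psi,\Gamma'v\rangle$ for all $\psi\in D(T)$. This is the assertion about adjoints.

**Part 4.** On $D(A_{\max})\cap H^1$ we have $\Gamma=\chi-P^0\gamma$. So $\Gamma K^\lambda$ is the bounded extension of $P^\lambda-P^0$.

The solutions of $(A-\lambda)u=f$ are $u=(A_\gamma-\lambda)^{-1}f+K^\lambda\psi$ with $\psi\in\mathcal X$. Such a $u$ lies in $D(\widetilde A)$ exactly when $\psi\in D(T)$ and
$$T^\lambda\psi=i_Y^*\chi(A_\gamma-\lambda)^{-1}f.$$
The right side ranges over all of $Y^*$. Finally, (2.2) gives $\chi(A_\gamma-\lambda)^{-1}=(K'^{\bar\lambda})^*$. Part 4 follows. ∎

## 5. A decay estimate for the models

Only the symmetric part of $\mathsf a$ enters the model equation. In types II and III, a linear change of variables therefore gives the Laplacian on a Lipschitz graph domain, with controlled constants.

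We use the following classical facts, uniformly over all models, all $\xi\in\partial D$ and all $r>0$.

* **(H1)** There is a unique null solution $p$ in $\mathbb R^n$ that is positive in $D$ and has $\|p\|_{B_1}=1$. It satisfies $\sup_{B(\xi,2r)}p\le Cr^{-n/2}\|p\|_{B(\xi,r)}$.
* **(H2)** There is $\alpha>0$ such that every null solution $v$ in $B(\xi,r)$ satisfies, on $\overline D\cap B(\xi,r/2)$,
$$\sup|v/p|+r^\alpha[v/p]_{C^\alpha}\le C\|v\|_{B(\xi,r)}/\|p\|_{B(\xi,r)}.$$
* **(H3)** In types II and III, if also $v\ge0$, then $\sup v/p\le C\inf v/p$ on $D\cap B(\xi,cr)$.

In type I, $p$ is linear in $D$, and (H2) follows from smoothness up to a flat boundary. In the other types these are the Carleson estimate, the boundary Harnack principle and its Hölder form [CFMS, JK]. For signed $v$, first bound $|v|$ by a multiple of $p$ using the maximum principle, and then add a multiple of $p$.

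By (H1) and Lemma 2, $p$ depends continuously on the model in $L^2_{\rm loc}$.

**Proposition 4.** There are $C,\kappa>0$ such that the following holds for every model. If $v$ is a null solution in $B_{32}$, $\theta\le1/32$, and the points $\xi_m\in\partial D\cap\overline B_1$ are $\theta$-separated, then
$$\sum_m\inf_{c\in\mathbb C}\|v-cp\|^2_{B(\xi_m,32\theta)}\le C\theta^{4+\kappa}\|v\|^2_{B_{32}}.\tag{5.1}$$

*Proof.* Normalize $\|v\|_{B_{32}}=1$.

**Type I.** Taylor's formula gives $v=c_mp+O(\theta^2)$ on each ball. There are $O(\theta^{1-n})$ balls, so the sum is $O(\theta^5)$.

**Type II.** Compose the linear change of variables with a Riemann map fixing infinity. This gives a map $\Phi$ of $D$ onto the upper half-plane which carries solutions to harmonic functions, with $p=\operatorname{Im}\Phi$. We use two classical theorems, whose constants depend only on $M,\Lambda$.

* $\Phi$ extends to a quasiconformal, hence quasisymmetric, homeomorphism of the plane [Ah].
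* Harmonic measure with pole at infinity, $\omega(E)=|\Phi(E)|$, has an arclength density $\omega'$ satisfying a reverse Hölder inequality with some exponent $s\in(2,4]$ ([Da] and Gehring's lemma).

Quasisymmetry and the normalization of $p$ give $\operatorname{diam}\Phi(B_1)\approx1$. Thus $\|\omega'\|_{L^s(\partial D\cap B_2)}\le C$.

The function $v\circ\Phi^{-1}$ is bounded and harmonic in a half-disc of fixed radius about $\Phi(\xi_m)$, and vanishes on its diameter. By reflection, Taylor's formula and quasisymmetry, on $B(\xi_m,32\theta)$ we have
$$|v-c_mp|\le C|\Phi-\Phi(\xi_m)|^2\le C\omega(I_m)^2,\qquad I_m=\partial D\cap B(\xi_m,\theta/2).$$
The sets $I_m$ are disjoint. By Hölder's inequality, the sum in (5.1) is at most
$$C\theta^2\sum_m\omega(I_m)^4\le C\theta^{6-4/s}\sum_m\|\omega'\|_{L^s(I_m)}^4\le C\theta^{6-4/s}.$$
Since $s>2$, the exponent exceeds $4$.

**Type III.** Let $U$ be a null solution in $B(\xi,r)$ with $(U/p)(\xi)=0$. Write $N(s)=s^{-n/2}\|U\|_{B(\xi,s)}$.

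*Step 1: for some $\beta\in(0,1/4)$,*
$$N(tr)\le Ct^{1+\beta}N(r),\qquad0<t\le1.\tag{5.2}$$

After a linear change, a rescaling and the local boundedness estimate, we may assume that $\xi=0$ and that $U$ is real, harmonic in $D\cap B_1$, and bounded by $1$. The functions $U^\pm$ are continuous and subharmonic. Put
$$I_\pm(s)=\int_{B_s}|\nabla U^\pm|^2|x|^{2-n}dx,$$
and let $\vartheta_\pm(s)$ be the proportion of $\partial B_s$ on which $U^\pm>0$.

The Alt–Caffarelli–Friedman inequality [ACF, proof of Lemma 5.1] states that $I_\pm(1/2)\le C$ and $sI_\pm'\ge2\alpha_\pm I_\pm$ almost everywhere. Here $\alpha_\pm$ is the characteristic exponent of the positivity set on the sphere. The Friedland–Hayman bound [FH] gives $\alpha_\pm\ge2(1-\vartheta_\pm)$.

The complement of $D$ contains a cone, so $\vartheta_++\vartheta_-\le1-\beta$ for a fixed $\beta\in(0,1/4)$. Hence $I_+(s)I_-(s)\le Cs^{4+4\beta}$.

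Subharmonicity and Poincaré's inequality give $\sup_{B_s}(U^\pm)^2\le CI_\pm(2s)$. So for each $s\le1/4$, one of the two parts, say $U^-$, is at most $Cs^{1+\beta}$ on $B_s$.

Apply (H2) to the harmonic replacement of $U^-$ in $D\cap B_s$, which majorizes $U^-$. With (H1), this gives a number $\eta\geq0$ such that
$$U\ge-\eta p\ \text{ on }B_{s/2},\qquad \eta\sup_{B_s}p\le Cs^{1+\beta}.$$
The quotient $(U+\eta p)/p$ equals $\eta$ at $0$. By (H3), $0\le U+\eta p\le C\eta p$ on $B_{cs}$. Thus $|U|\le Cs^{1+\beta}$ there, proving (5.2).

*Step 2: faster decay at flat scales.* Put
$$\operatorname{fl}(\xi,r)=r^{-1}\inf_{l\text{ affine}}\ \sup_{|x'-\xi'|\le r}|\varphi-l|.$$
There are fixed $t\in(0,1/4)$ and $\eta_0>0$ such that
$$\operatorname{fl}(\xi,r)\le\eta_0\quad\Longrightarrow\quad N(tr)\le t^{7/4}N(r).\tag{5.3}$$
Indeed, take a sequence with $\xi=0$, $r=1$, $N(1)=1$ and flatness tending to zero. By Lemma 2 a subsequence converges to a null solution for a half-ball. By (5.2), the gradient of the limit vanishes at $0$. So the limit satisfies $N(t)\le C't^2$ with a uniform $C'$. Choosing $t$ with $C't^2<t^{7/4}$ proves (5.3) by contradiction.

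*Step 3: counting the other scales.* The measure $\mu=\Delta\varphi_1+\Delta\varphi_2$ is positive. It has bounded mass on $\{|x'|<4\}$, because the $\varphi_i$ are $M$-Lipschitz.

The Hessian measure of a convex function is controlled by its Laplacian. Also, the supremum of its modulus on a ball is controlled by the mean of its modulus on the doubled ball. Applying Poincaré's inequality twice to each $\varphi_i$ therefore gives
$$\operatorname{fl}(\xi,r)\le Cr^{2-n}\mu(\{|x'-\xi'|<2r\}).$$
Consequently, for $r\le1$, the set
$$S_r=\{\xi\in\partial D\cap\overline B_1:\operatorname{fl}(\xi,r)>\eta_0\}$$
is covered by $Cr^{2-n}$ balls of radius $r$. For $r\ge\theta$ it contains at most $Cr\theta^{1-n}$ of the points $\xi_m$.

*Step 4: summation.* Take $U_m=v-(v/p)(\xi_m)p$, with corresponding function $N_m$. By (H1) and (H2), $N_m(1)\le C$.

Let $r(m)$ be the smallest number $r=t^j\ge32\theta$, $j\ge0$, with $\xi_m\in S_r$. Put $r(m)=1$ if there is none. Use (5.2) down to $r(m)$ and (5.3) below it:
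$$N_m(32\theta)\le Cr(m)^{1+\beta}\big(\theta/r(m)\big)^{7/4}.$$
By Step 3, the sum in (5.1) is at most
$$C\sum_{r=t^j\ge32\theta}r\theta^{1-n}\,\theta^n\,r^{2+2\beta}(\theta/r)^{7/2}
=C\theta^4\sum_{r=t^j\ge32\theta}r^{2\beta}(\theta/r)^{1/2}\le C\theta^{4+2\beta}.\qquad∎$$

## 6. The ground state

For complex coefficients there is no maximum principle, so we must prove that $h$ does not degenerate at any boundary point or scale.

**Lemma 5.** For small $\varepsilon$,
$$\operatorname{Re}\ell(u,u)+(Vu,u)\ge c\|u\|_{H^1}^2,\qquad u\in H^1_0(\Omega).\tag{6.1}$$
Problem (G1) has a unique solution, and $\sup_y\|h\|_{H^1(B(y,1))}\le C$. For a model, $(h/p)(0)\ne0$.

*Proof.* We have $V=1$ on $\{\delta\ge2\}$. Poincaré's inequality on boundary balls gives $\|u\|_{\{\delta<2\}}\le C\|\nabla u\|$. With (2.1), this proves (6.1).

Use (3.1) with $\zeta=e^{-c_0|x-y|}$ and $c_0$ small. It gives
$$\|\zeta u\|_{H^1}\le C\|\zeta(\mathcal L+V)u\|$$
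for uniformly locally $H^1$ functions with zero trace. This proves uniqueness. Solving with right side $V1_{B_N}$ and letting $N\to\infty$ gives existence and the bound.

For models of types II and III, the maximum principle gives $h>0$. Then (H3) gives $(h/p)(0)>0$.

In type I, uniqueness shows that $h$ depends only on the normal variable $t$. The function $y=1-h$ is bounded and solves $-sy''+Vy=0$ with $y(0)=1$, where $s=\mathsf a\nu\cdot\nu$ has positive real part. Since $V=1$ for $t\ge2$, $y$ decays exponentially. If $y'(0)=0$, then $s\int|y'|^2+\int V|y|^2=0$, which forces $y=0$. Hence $h'(0)\ne0$. ∎

**Proposition 6.** Let $(\Omega_i,a_i)$ satisfy $(M_{\varepsilon_i})$ with $\varepsilon_i\to0$, and let $h_i$ be ground states at scale $1$. Let $\xi_i\in\Sigma_i$ and $s_i\to0$. Along a subsequence, the data rescaled by $x=\xi_i+s_iy$ converge to a model, and
$$c_ih_i(\xi_i+s_i\,\cdot)\to p\quad\text{in }L^2(B_{32})$$
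for suitable constants $c_i$. The convergence is also weak in $H^1_{\rm loc}(B_{32})$.

*Proof.* Take $\xi_i=0$. The last assertion follows from the others by (3.3). Replacing $s_i$ by $32s_i$, it suffices to prove convergence on $B_1$.

For $s\le1/2$, take the model supplied by $(M_{\varepsilon_i})$ at radius $\varepsilon_i^{-1/(2n)}s$, and magnify it by $1/s$. Let $p_{i,s}$ be its function from (H1). Whenever the data rescaled along a sequence of scales converge, these models have the same limit. The corresponding functions $p_{i,s}$ then converge to the function $p$ of that limit.

Put
$$\beta_i(s)=\frac{\inf_c\|h_i(s\,\cdot)-cp_{i,s}\|_{B_1}}{\|h_i(s\,\cdot)\|_{B_1}},$$
with value $1$ if the denominator vanishes. It suffices to show $\beta_i(s_i)\to0$ along a subsequence.

*Starting the iteration.* Pass to a subsequence along which the unscaled data converge to a model.

In case (G1), Lemma 5 lets us pass to a limit $h_\infty$ in $L^2_{\rm loc}$. It solves (G1) for the model, so $(h_\infty/p)(0)\ne0$.

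In case (G2), normalize $h_i$ at an interior point. The Carleson estimate [CFMS] and Harnack's inequality give a limit in a fixed ball about $0$ that is positive in $D$. Again $(h_\infty/p)(0)\ne0$, by (H3).

In both cases (H2) gives
$$\lim_{s\to0}\limsup_{i\to\infty}\beta_i(s)=0.\tag{6.2}$$

*Propagation.* We claim that there is $\theta\in(0,1/4)$ such that, for each sufficiently small $\eta>0$, all large $i$ and all $s\le1/2$,
$$\beta_i(s)\le\eta\quad\Longrightarrow\quad\beta_i(ts)\le\eta\ \text{ for all }t\in[\theta^2,\theta].\tag{6.3}$$
Suppose this fails for scales $\sigma_i$ and factors $t_i\to t$. A multiple of $h_i(\sigma_i\cdot)$ equals $p_{i,\sigma_i}+e_i$ with $\|e_i\|_{B_1}\le2\eta$. By Lemma 2, a subsequence converges locally to $p+e$, where $e$ is a null solution with $\|e\|_{B_1}\le2\eta$.

By (H2), $e=c'p+e'$ with
$$|c'|\le C\eta,\qquad\|e'\|_{B_t}\le C\eta t^\alpha\|p\|_{B_t}.$$
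Hence $\limsup\beta_i(t_i\sigma_i)\le C\eta\theta^\alpha/(1-2C\eta)$. This is less than $\eta$ if $C\theta^\alpha<1/2$ and $C\eta<1/4$, a contradiction.

Given small $\eta$, (6.2) provides a fixed $s$ with $\beta_i(s)\le\eta$ for large $i$. Iterating (6.3) gives $\beta_i\le\eta$ on $(0,\theta s]$. Thus $\beta_i(s_i)\to0$. ∎

For $u\in H^1_0(\Omega)$ with $\mathcal Lu=f\in L^2$, define
$$e(\xi,r)=\inf_{c\in\mathbb C}\|u-ch\|_{B(\xi,32r)}.$$

**Lemma 7.** There are $\varepsilon,\rho_1\in(0,1/100)$, a dyadic number $\theta\in(0,1)$ and a constant $C$, depending only on $n,M,\Lambda$, such that $(M_\varepsilon)$ implies the following for $\xi\in\Sigma$ and $r\le\rho_1$.

(a) $0<\|h\|_{B(\xi,2r)}\le C\|h\|_{B(\xi,r)}$. If only half-space models occur, this holds with constant $2^{(n+3)/2}$.

(b) Every bump $\phi$ at $(\xi,r)$ satisfies $|\langle k,\phi\rangle|\approx r^{n/2-2}\|h\|_{B(\xi,r)}$.

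(c) If the points $\xi_m\in\Sigma\cap B(\xi,r)$ are $\theta r$-separated, then
$$\sum_me(\xi_m,\theta r)^2\le\tfrac12\theta^4e(\xi,r)^2+Cr^2\|\delta f\|^2_{B(\xi,32r)}.$$

*Proof.* In each case we take a sequence of counterexamples with $\varepsilon\to0$ and $r\to0$, rescale to $\xi=0$ and $r=1$, and apply Proposition 6.

Part (a) follows from (H1). For a half-space, $\|p\|_{B_2}=2^{(n+2)/2}\|p\|_{B_1}$, which gives the stated constant.

For (b), a subsequence of the bumps converges in $C^1$ to some $\phi\ge0$ with $\phi(0)>0$. The normalized pairings converge to $-\int\mathsf a\nabla p\cdot\nabla\phi$, so it suffices to show that this number is nonzero.

In type I it is a nonzero multiple of $\int_{\partial D}\phi$. In the other types, $\operatorname{div}\mathsf a\nabla p$ is a positive measure on $\mathbb R^n$. Its support contains $0$, since otherwise $p$ would be analytic near $0$ while vanishing off $D$. Its integral against $\phi$ is therefore positive.

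For (c), fix a dyadic $\theta\le1/32$ so small that $C\theta^{4+\kappa}\le\theta^4/4$ in (5.1). Take counterexamples with constants tending to infinity. Subtract from $u_i$ its best multiple of $h_i$ on $B_{32}$, and normalize the left side to be $1$. Then
$$\|u_i\|_{B_{32}}^2\le2\theta^{-4},\qquad\|\delta_if_i\|_{B_{32}}\to0.$$
By Hardy's inequality and Lemma 2, a subsequence converges locally to a null solution $v$ with $\|v\|^2_{B_{32}}\le2\theta^{-4}$. The number of points is bounded, so we may assume it is constant and that the points converge. Since $c_ih_i\to p$,
$$1\le\sum_m\inf_c\|v-cp\|^2_{B(\xi_m,32\theta)}\le\tfrac14\theta^4\cdot2\theta^{-4}=\tfrac12,$$
a contradiction. ∎

## 7. Proof of Theorem B

Take $\rho=\rho_1/100$. Lemma 7(a), (b) and (3.3) give $k_Q\ne0$ and
$$|k_Q|\approx|k_{Q'}|\quad(Q\sim Q'),\qquad
\int_{B(\xi_Q,3r_Q)}\Big(|\nabla h|^2+\frac{|h|^2}{\delta^2}\Big)\le Cr_Q^{2-n}|k_Q|^2.\tag{7.1}$$
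By Lemma 1 we may take $A$ to be $\mathcal L$ plus a constant.

### 7.1. The inclusion $\mathcal G\subset H^{1/2}_k$

Let $u\in D(A_\gamma)$, $f=\mathcal Lu$ and $g=\chi u$. Put
$$E(r)=r^{-4}\sup\sum_me(\xi_m,r)^2,$$
where the supremum is over $r$-separated subsets of $\Sigma$. Bounded overlap gives $E(r)\le Cr^{-4}\|u\|^2$.

Distribute a $\theta r$-separated set among the $r$-balls centred on a maximal $r$-separated set. Lemma 7(c) yields
$$E(\theta r)\le\tfrac12E(r)+C\int_{\delta<32r}(\delta/r)^2|f|^2.$$
For every $s>0$,
$$\sum_j(\delta/r_j)^s1_{\{\delta<32r_j\}}\le C_s.\tag{7.2}$$
Sum the recursion over finitely many $r=r_j$, absorb the term with factor $1/2$, and pass to the limit. This gives
$$\sum_Qr_Q^{-4}\inf_c\|u-ch\|^2_{B(\xi_Q,32r_Q)}\le\sum_jE(r_j)\le C(\|u\|^2+\|f\|^2).\tag{7.3}$$
This estimate takes the place of $H^2$-regularity.

Fix $Q$, and write $r=r_Q$ and $B=B(\xi_Q,32r)$. Let $c$ attain $e(\xi_Q,r)$. For $Q'\sim Q$, including $Q'=Q$, the function $\phi_{Q'}$ is supported in $B(\xi_Q,16r)$, and
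$$g_{Q'}-ck_{Q'}=(f,\phi_{Q'})-\ell(u-ch,\phi_{Q'}).$$
For the first term use Cauchy–Schwarz and $\int_{\Omega\cap B}(\delta/r)^{-1/2}\le Cr^n$. For the second use (3.3) with $N=C\|\delta f\|_B$. We obtain
$$r^{-n}|g_{Q'}-ck_{Q'}|^2\le Cr^{-4}e(\xi_Q,r)^2+C\int_B(\delta/r)^{1/2}|f|^2.$$
Moreover,
$$k_Q\Big(\frac{g_Q}{k_Q}-\frac{g_{Q'}}{k_{Q'}}\Big)=(g_Q-ck_Q)-\frac{k_Q}{k_{Q'}}(g_{Q'}-ck_{Q'}).$$
Summing with (7.1)–(7.3) gives $\|g\|_k\le C\|Au\|$. Hence $\|g\|_k\le C\|g\|_{\mathcal G}$.

### 7.2. The inclusion $H^{1/2}_k\subset\mathcal G$

Put $w_Q=g_Q/k_Q$ and
$$d_Q=\max_{Q'\sim Q}|w_Q-w_{Q'}|+1_{\{Q\in\mathcal N_0\}}|w_Q|,\qquad
S(g)^2=\sum_Qr_Q^{-n}|k_Q|^2d_Q^2.$$
Since $\|\sum_{\mathcal N_0}c_Q\phi_Q\|_{H^1}\le C\|c\|_{\ell^2}$, duality gives $S(g)\le C\|g\|_k$.

We prove the following slightly stronger statement:

> If $g$ is either in $H^{-1/2}(\Sigma)$ or a complex Radon measure on $\Sigma$, and $S(g)<\infty$, then $g\in\mathcal G$ and $\|g\|_{\mathcal G}\le CS(g)$.

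*Construction.* Let $w_j=\sum_{Q\in\mathcal N_j}w_Q\phi_Q$. Choose $0\le\zeta_j\le1$, equal to $1$ on $\{\delta\le r_{j+1}\}$ and to $0$ on $\{\delta\ge r_j\}$, with $|\nabla\zeta_j|\le2/r_j$. Set
$$W_J=\zeta_0w_0+\sum_{j=1}^J\zeta_j(w_j-w_{j-1}).$$
On the layer $r_{j+1}\le\delta\le r_j$, with $1\le j\le J$, this equals $w_{j-1}+\zeta_j(w_j-w_{j-1})$. On $\{\delta\le r_{J+1}\}$ it equals $w_J$; include that region in layer $J$.

Layer $j$ is covered by the balls $B(\xi_Q,2r_j)$ with $Q\in\mathcal N_j$. In such a ball, the partition of unity property gives $|\nabla W_J|\le Cd_Q/r_j$ on that layer. This also holds for $j=0$. By (7.1),
$$\int_\Omega|\nabla W_J|^2\Big(|\nabla h|^2+\frac{|h|^2}{\delta^2}\Big)\le CS(g)^2.\tag{7.4}$$

Every $Q$ of positive generation has a neighbour in the preceding generation. By induction, $\sum_{\mathcal N_j}|g_Q|^2<\infty$ for each $j$. So (7.1) also gives $u_J:=W_Jh\in H^1_0(\Omega)$.

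Put $g^J=w_Jk$. For $v\in H^1(\Omega)$ with bounded support, $\langle g^J,\gamma v\rangle=-\ell(h,\overline{W_J}v)$. The product rule gives
$$\langle g^J,\gamma v\rangle+\ell(u_J,v)
=\int_\Omega h\,a\nabla W_J\cdot\nabla\bar v-\int_\Omega(a\nabla h\cdot\nabla W_J)\,\bar v.$$
By (7.4) and density, $g^J\in H^{-1/2}$ and this is an identity of the form (3.5), with $\|f\|+\|F\|\le CS(g)$.

Take $v=u_J$. Since $Vu_J=0$, (6.1) gives $\|u_J\|_{H^1}\le CS(g)$. Lemma 1 now yields
$$\|g^J\|_{\mathcal G}\le CS(g).\tag{7.5}$$

*Identification of the limit.* Let $\psi\in C_c^\infty(\mathbb R^n)$, and define $\overline{\psi_Q}=\langle k,\phi_Q\psi\rangle/k_Q$. Then
$$\langle g^J-g,\psi\rangle=\langle g,\Psi_J\rangle,\qquad\Psi_J=\sum_{Q\in\mathcal N_J}(\psi_Q-\psi)\phi_Q.$$
The gradient of $\phi_Q(\psi-\psi(\xi_Q))$ is bounded independently of $Q$. So (7.1) gives $|\psi_Q-\psi(\xi_Q)|\le C_\psi r_Q$.

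Thus $\Psi_J=O(r_J)$ and $\nabla\Psi_J=O(1)$. Its support lies in a fixed ball and has measure $O(r_J)$. Therefore $\Psi_J\to0$ both uniformly and in $H^1$. For either kind of $g$, it follows that $\langle g^J,\psi\rangle\to\langle g,\psi\rangle$.

By (7.5), a subsequence of $g^J$ converges weakly in $\mathcal G$. Its limit must be $g$, and $\|g\|_{\mathcal G}\le CS(g)$. The adjoint form satisfies $(M_\varepsilon)$ too, so Theorem B is proved. ∎

## 8. Proof of Theorem C

**Lemma 8.** In Theorem B, suppose $k$ is a complex Radon measure, and let $\mu=|k|$. Suppose that $|k_Q|\approx\mu(B(\xi_Q,r_Q))$, that $\mu(B(x,r_0))\approx1$ for $x\in\Sigma$, and that
$$\mu(B(x,r'))\le C(r'/r)^{n-1/2}\mu(B(x,r)),\qquad r\le r'\le32r_0.\tag{8.1}$$
Then $w\mapsto wk$ is an isomorphism of $H^{1/2}(\mu)$ onto $\mathcal G$.

*Proof.* Let $g=wk$. For $Q\sim Q'$,
$$w_Q-w_{Q'}=\frac1{k_Qk_{Q'}}\iint(w(x)-w(y))\phi_Q(x)\phi_{Q'}(y)\,dk(x)\,dk(y).$$
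By Cauchy–Schwarz,
$$|k_Q|^2|w_Q-w_{Q'}|^2\le C\iint_{B(\xi_Q,16r_Q)^2}|w(x)-w(y)|^2\,d\mu\,d\mu.$$
The sum of $r_Q^{-n}$ over those balls containing both $x$ and $y$ is at most $C|x-y|^{-n}$. The additional terms of generation zero are bounded by $C\|w\|^2_{L^2(\mu)}$. Thus $S(g)\le C\|w\|_{H^{1/2}(\mu)}$, and §7.2 applies.

Conversely, let $g\in\mathcal G$. For $x\in\Sigma$ put
$$d_j(x)=\max\{d_Q:Q\in\mathcal N_j,\ |x-\xi_Q|<2r_j\},\qquad s_j=\sum_{l\ge j}d_l,\qquad m_j(x)=r_j^{-n}\mu(B(x,r_j)).$$
By (8.1), $m_j\le C2^{-(l-j)/2}m_l$ for $l\ge j$. Young's inequality for sequences gives
$$\sum_j\int m_js_j^2\,d\mu\le C\sum_j\int m_jd_j^2\,d\mu\le CS(g)^2.\tag{8.2}$$
We have $|w_0|\le d_0$ and $|w_j-w_{j-1}|\le2d_j$. So $w_j$ converges almost everywhere and in $L^2(\mu)$ to some $w$ with $|w|\le2s_0$. By §7.2, $g=\lim w_jk=wk$.

If $r_{j+1}<|x-y|\le r_j$, then $|w(x)-w(y)|\le C(s_j(x)+s_j(y))$. Hence (8.2) bounds the double integral over $|x-y|\le r_0$. The remaining part is bounded by $C\|w\|^2_{L^2(\mu)}$. ∎

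**Proof of C(1).** As $R\to0$, the data magnified by $1/R$ have bounded Hölder norms and satisfy $(M_\varepsilon)$ with half-space models and $\varepsilon\to0$. The boundary Schauder estimate for divergence-form strongly elliptic equations bounds $h$ uniformly in $C^{1,\tau}$ near $\Sigma$.

By Lemma 5, every limit of these ground states, centred at boundary points, has nonzero normal derivative. Hence, for small $R$, the Hölder function $k=(a\nu\cdot\nu)\partial_\nu h$ is bounded and bounded away from zero.

It follows that $\|h\|_{B(\xi,r)}\approx r^{n/2+1}$, so $|k_Q|\approx r_Q^{n-1}$ by Lemma 7(b). Lemma 8 gives $\mathcal G=kH^{1/2}(\Sigma)$. Dualizing the primed statement shows that multiplication by $\overline{k'}$ identifies $\mathcal X$ with $H^{-1/2}(\Sigma)$.

If $\mathcal G=H^{1/2}$, then $k$ is a multiplier by the closed graph theorem. For the converse, note that a bounded function $m$ is a multiplier exactly when
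$$\iint_{|x-y|<1}|w(x)|^2\frac{|m(x)-m(y)|^2}{|x-y|^n}\le C\|w\|_{H^{1/2}}^2.$$
Since $|k|$ is bounded below, this condition for $k$ implies it for $1/k$. Then $kH^{1/2}=H^{1/2}$. ∎

**Proof of C(2).** Use the Green function in (G2), so that $k=\omega$. Lemma 7(a), (b) give
$$\omega(B(\xi,r))\approx r^{n/2-2}\|h\|_{B(\xi,r)}.$$
Only half-space models occur, so the doubling constant $2^{(n+3)/2}$ yields (8.1). Lemma 8 applies. ∎

## 9. Two sharpness examples

**Example 1: the untwisted theorem fails on a $C^{3/2}$ domain.** On the unit disc, let
$$\Psi'(z)=\exp\Big(t\sum_{j\ge1}2^{-j/2}z^{2^j}\Big),$$
with $t>0$ so small that $\operatorname{Re}\Psi'>1/2$. Then $\Psi$ is a bi-Lipschitz conformal map onto a $C^{3/2}$ domain.

For the Laplacian, harmonic measure at $\Psi(0)$ has density $k=(2\pi|\Psi'|)^{-1}\circ\Psi^{-1}$. It belongs to $\mathcal G$ by Theorem C(2). On the circle, however,
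$$\log|\Psi'|=t\sum_j2^{-j/2}\cos(2^j\vartheta)\notin H^{1/2}.$$
Since $k$ is bounded above and below, $k\notin H^{1/2}(\Sigma)$. Hence $\mathcal G\ne H^{1/2}(\Sigma)$.

Also $D(A_\gamma)\not\subset H^2$. Indeed, if $u\in H^2\cap H^1_0$ had $\chi u=k$, then $k=|\gamma\nabla u|$ would lie in $H^{1/2}$.

**Example 2: Theorem B fails for general measurable coefficients.** In the upper half-plane, take the Meyers-type matrix $a=e_r\otimes e_r+\frac14e_\vartheta\otimes e_\vartheta$. The functions $r^{1/2}\sin\vartheta$ and $r\sin2\vartheta$ are solutions. After a radial cutoff, their conormal derivatives give $g^1,g^2\in\mathcal G$, equal near $0$ to $\frac14|x|^{-1/2}$ and $\frac12\operatorname{sgn}x$.

Let $r=r_j$ be small, and consider $Q\in\mathcal N_j$ with $|\xi_Q|\le10r$. Then $g^1_Q\approx r^{1/2}$ and $|g^2_Q|\le Cr$. Along this bounded chain of neighbours, $g^2_Q/g^1_Q$ changes from at most $-cr^{1/2}$ to at least $cr^{1/2}$. So some neighbouring pair satisfies
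$$|g^1_Qg^2_{Q'}-g^2_Qg^1_{Q'}|\ge cr^{3/2}.$$
If both $g^m$ belonged to $H^{1/2}_k$, then (2.4) would give $g^m_Q-(k_Q/k_{Q'})g^m_{Q'}=o(r)$. The determinant would then be $o(r^{3/2})$. Thus no choice of $k$ gives $\mathcal G=H^{1/2}_k$.

## References

* **[ACF]** H. W. Alt, L. Caffarelli, A. Friedman, *Variational problems with two phases and their free boundaries*, Trans. Amer. Math. Soc. 282 (1984).
* **[AGW]** H. Abels, G. Grubb, I. G. Wood, *Extension theory and Kreĭn-type resolvent formulas for nonsmooth boundary value problems*, J. Funct. Anal. 266 (2014).
* **[Ah]** L. Ahlfors, *Quasiconformal reflections*, Acta Math. 109 (1963).
* **[BGM]** J. Behrndt, F. Gesztesy, M. Mitrea, *Sharp boundary trace theory and Schrödinger operators on bounded Lipschitz domains*, Mem. Amer. Math. Soc. (2025).
* **[BM]** J. Behrndt, T. Micheler, *Elliptic differential operators on Lipschitz domains and abstract boundary value problems*, J. Funct. Anal. 267 (2014).
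* **[CFMS]** L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, *Boundary behavior of nonnegative solutions of elliptic operators in divergence form*, Indiana Univ. Math. J. 30 (1981).
* **[Da]** B. Dahlberg, *Estimates of harmonic measure*, Arch. Rational Mech. Anal. 65 (1977).
* **[DS]** D. De Silva, O. Savin, *A note on higher regularity boundary Harnack inequality*, Discrete Contin. Dyn. Syst. 35 (2015).
* **[FH]** S. Friedland, W. K. Hayman, *Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions*, Comment. Math. Helv. 51 (1976).
* **[GM]** F. Gesztesy, M. Mitrea, *A description of all self-adjoint extensions of the Laplacian and Kreĭn-type resolvent formulas on non-smooth domains*, J. Anal. Math. 113 (2011).
* **[Gr]** G. Grubb, *A characterization of the non-local boundary value problems associated with an elliptic operator*, Ann. Scuola Norm. Sup. Pisa 22 (1968).
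* **[JK]** D. Jerison, C. Kenig, *Boundary behavior of harmonic functions in non-tangentially accessible domains*, Adv. Math. 46 (1982).
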